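\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ev}{\mathrm{ev}}

\title[A direct proof of Amrutam's theorem]{A direct proof of Amrutam's theorem on intermediate subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amrutam proved that if a group $\Gamma$ has the approximation property and a plump subgroup of $\Gamma$ acts trivially on a unital $\Gamma$-$C^*$-algebra $\cA$, then all $C^*$-algebras between $C^*_\lambda(\Gamma)$ and $\cA\rtimes_r\Gamma$ are crossed products. We prove this in two short steps from the definitions, using entrywise multiplication of matrices and the Hahn--Banach theorem. We also give short proofs of the von Neumann algebra version, without separability, and of the application to hyperbolic groups.
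\end{abstract}

\maketitle

\section{Introduction and Statement of the results}

Let a discrete group $\Gamma$ act on a unital $C^*$-algebra $\cA$. Each invariant unital $C^*$-subalgebra $\cA_1\subseteq\cA$ gives an algebra $\cA_1\rtimes_r\Gamma$ lying between $C^*_\lambda(\Gamma)$ and $\cA\rtimes_r\Gamma$. Amrutam \cite{Amr} found an averaging condition on the kernel of the action which rules out all other intermediate algebras. The purpose of this note is to prove his theorem directly.

\begin{defn*}[\cite{Amr}]
A subgroup $\Lambda\ne\{e\}$ of $\Gamma$ is \emph{plump} if, given a finite set $F\subseteq\Gamma\setminus\{e\}$ and $\epsilon>0$, one can find $s_1,\dots,s_m\in\Lambda$ with
\[
\Big\|\frac1m\sum_{j=1}^m\lambda_{s_j}\lambda_t\lambda_{s_j}^*\Big\|<\epsilon\qquad(t\in F).
\]
\end{defn*}

\begin{theorem}[Amrutam]\label{main}
Assume that $\Gamma$ has the approximation property (AP) and that some plump subgroup of $\Gamma$ acts trivially on the unital $\Gamma$-$C^*$-algebra $\cA$. If $\cB$ is a $C^*$-algebra with $C^*_\lambda(\Gamma)\subseteq\cB\subseteq\cA\rtimes_r\Gamma$, then
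\[
\cB=(\cA\cap\cB)\rtimes_r\Gamma .
\]
\end{theorem}

In the last section we verify the hypotheses for the principal class of examples.

\begin{theorem}[Amrutam]\label{hyp}
The conclusion of Theorem \ref{main} holds whenever $\Gamma$ is hyperbolic, its amenable radical is trivial, and the action $\Gamma\curvearrowright\cA$ is not faithful.
\end{theorem}

The proof of Theorem \ref{main} in \cite{Amr} has two stages. First, estimates based on the norm inequality \cite[Lemma 2.1]{AK} show that the canonical expectation preserves $\cB$. Then Suzuki's reconstruction theorem \cite[Proposition 3.4]{Suz17} is quoted. That theorem starts from the Haagerup--Kraus characterization of the AP by stable point-norm convergence \cite[Theorem 1.9]{HK}. It transfers this convergence to the crossed product through an embedding into $(\cA\rtimes_r\Gamma)\otimes_{\min}C^*_\lambda(\Gamma)$, obtained from Fell's absorption principle. The later treatments \cite{Suz19,CN} also use this embedding. The same two stages recur in \cite{AGG,AKP}, and Suzuki's theorem is still the main operator-algebraic input in \cite{HLB}.

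We keep the two stages and dispense with all of these auxiliary results. The unitaries used for averaging commute with $\cA$, so the first stage needs no estimate. For the second, an element of $\cA\rtimes_r\Gamma$ is already a matrix indexed by $\Gamma$, and the functions that define the AP act on it entry by entry. A functional separating an element of $\cB$ from $(\cA\cap\cB)\rtimes_r\Gamma$ then contradicts the definition of the AP. No tensor products of $C^*$-algebras, complete boundedness or Fej\'er sums are involved. Even the canonical expectation is just one of the entrywise products.

\section*{Acknowledgement of sources}
The contribution of this note is the shorter route, and the devices it uses have known origins. Averaging is due to Powers \cite{Pow}, and averaging over the kernel to Amrutam \cite{Amr}. The formula $W^*(x\otimes1)V$ below is the classical one for Schur multipliers; see \cite[Appendix D]{BO}. The functionals $\omega_x$, and the density argument placing them in $Q(\Gamma)$, come from Haagerup and Kraus \cite{HK} and appear for crossed products in \cite[Lemma 3.2]{Suz19}. Using the AP to locate an element from its coefficients is the idea behind \cite{Zac,Suz17}. Summing a matrix along its diagonals was studied by Mercer \cite{Mer}. Proposition \ref{plump} is the ping-pong argument of Powers and de la Harpe \cite{Pow,dlH}, carried out inside a normal subgroup.

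\section{Proof of the Main Theorem}

Represent $\cA$ faithfully and unitally on $\cH$, and denote the action by $\alpha$. On $\cK=\ell^2(\Gamma,\cH)$ put
\[
(a\zeta)(s)=\alpha_{s^{-1}}(a)\zeta(s),\qquad(\lambda_g\zeta)(s)=\zeta(g^{-1}s).
\]
Then $\lambda_ga\lambda_g^*=\alpha_g(a)$, the $\lambda_g$ generate $C^*_\lambda(\Gamma)$, and $\cA\rtimes_r\Gamma$ is the closed linear span of the monomials $a\lambda_g$. We regard $x\in\bB(\cK)$ as a matrix $[x_{s,t}]_{s,t\in\Gamma}$ over $\bB(\cH)$. The matrix of $a\lambda_g$ is supported on the diagonal $\{(s,t):st^{-1}=g\}$.

We recall the definition of the AP from \cite[Section 12.4 and Appendix D]{BO}. The space $B_2(\Gamma)$ of Herz--Schur multipliers consists of the functions $\varphi:\Gamma\to\mathbb C$ such that
\[
\varphi(st^{-1})=\langle\xi_t,\eta_s\rangle\qquad(s,t\in\Gamma)
\]
for some bounded families $(\xi_t)$, $(\eta_s)$ in a Hilbert space $\cL$. The norm $\|\varphi\|$ is the infimum of $\sup_t\|\xi_t\|\sup_s\|\eta_s\|$. (This is isometrically the space $M_0A(\Gamma)$ of \cite{HK}; see \cite{BF,Jol}.) It contains the constant function $1$ and the point masses $\delta_g$. Let $Q(\Gamma)\subseteq B_2(\Gamma)^*$ be the norm-closed span of the evaluations $\ev_g:\varphi\mapsto\varphi(g)$. The group has the \emph{AP} if $1$ is a $\sigma(B_2(\Gamma),Q(\Gamma))$-limit of finitely supported functions. In that case
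\begin{equation}\label{AP}
\text{if $\omega\in Q(\Gamma)$ vanishes at every $\delta_g$, then $\omega(1)=0$.}
\end{equation}

For $\varphi$ as above, define $V,W:\cK\to\cK\otimes\cL=\ell^2(\Gamma,\cH\otimes\cL)$ by $(V\zeta)(t)=\zeta(t)\otimes\xi_t$ and $(W\zeta)(s)=\zeta(s)\otimes\eta_s$. The operator $W^*(x\otimes1)V$ has the matrix
\[
\varphi\cdot x:=[\varphi(st^{-1})x_{s,t}].
\]
So this bilinear product satisfies
\begin{equation}\label{schur}
\|\varphi\cdot x\|\le\|\varphi\|\,\|x\|,\qquad\varphi\cdot(a\lambda_g)=\varphi(g)a\lambda_g .
\end{equation}
In particular, the main diagonal $\bE(x):=\delta_e\cdot x$ lies in $\cA$ when $x\in\cA\rtimes_r\Gamma$. Since $(x\lambda_g)_{s,t}=x_{s,gt}$, the other diagonals are
\begin{equation}\label{diag}
\delta_g\cdot x=\bE(x\lambda_g^*)\lambda_g .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\cA_1=\cA\cap\cB$. Since $\cB$ contains every $\lambda_g$, this is an invariant unital $C^*$-subalgebra of $\cA$, and $\cA_1\rtimes_r\Gamma\subseteq\cB$. Fix $b\in\cB$.

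\smallskip
\emph{Step 1: the diagonals of $b$ lie in $\cA_1\rtimes_r\Gamma$.} Plumpness gives a net of averages $\Phi_i(x)=\frac1m\sum_j\lambda_{s_j}x\lambda_{s_j}^*$, indexed by the pairs $i=(F,\epsilon)$, such that the $\lambda_{s_j}$ commute with $\cA$ and $\|\Phi_i(\lambda_g)\|\to0$ for $g\ne e$. Hence
\[
\Phi_i(a\lambda_g)=a\,\Phi_i(\lambda_g)\longrightarrow\bE(a\lambda_g).
\]
The $\Phi_i$ are contractions, so $\Phi_i(x)\to\bE(x)$ for all $x\in\cA\rtimes_r\Gamma$. They preserve $\cB$, so $\bE(\cB)\subseteq\cA_1$. By \eqref{diag}, $\delta_g\cdot b\in\cA_1\lambda_g$ for every $g$.

\smallskip
\emph{Step 2: so does $b$.} Let $f\in\bB(\cK)^*$ vanish on $\cA_1\rtimes_r\Gamma$, and put $\omega_x(\varphi)=f(\varphi\cdot x)$. By \eqref{schur}, $x\mapsto\omega_x$ is a bounded linear map into $B_2(\Gamma)^*$ which sends $a\lambda_g$ to $f(a\lambda_g)\ev_g$. It therefore sends $\cA\rtimes_r\Gamma$ into $Q(\Gamma)$. By Step 1, $\omega_b$ vanishes at every $\delta_g$, so \eqref{AP} gives
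\[
f(b)=\omega_b(1)=0 .
\]
By the Hahn--Banach theorem, $b\in\cA_1\rtimes_r\Gamma$.
\end{proof}

\begin{remark}
The proof gives more. Keep the hypotheses on the action and let $N$ be its kernel. Since $N$ is normal, the map
\[
x\longmapsto\Phi_i(x\lambda_g^*)\lambda_g=\frac1m\sum_j\lambda_{s_j}\,x\,\lambda_{g^{-1}s_j^{-1}g}
\]
preserves every closed $C^*_\lambda(N)$-bimodule $\mathcal X\subseteq\cA\rtimes_r\Gamma$. As in Step 1, $\mathcal X$ contains the diagonals of its elements. As in Step 2, $\mathcal X$ is then the closed span of the spaces $\mathcal X\cap\cA\lambda_g$, $g\in\Gamma$.
\end{remark}

For von Neumann algebras, the bicommutant theorem takes the place of the Hahn--Banach theorem, and the AP is not needed. The next result is proved in \cite{Amr} for algebras with separable predual, by quoting \cite[Corollary 3.4]{Suz18}.

\begin{theorem}\label{vN}
Let $\Gamma$ act on a von Neumann algebra $\cM$, and assume that a plump subgroup $\Lambda$ acts trivially. If $\cN$ is a von Neumann algebra with $L(\Gamma)\subseteq\cN\subseteq\cM\rtimes\Gamma$, then $\cN=(\cM\cap\cN)\rtimes\Gamma$.
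\end{theorem}

\begin{proof}
Use the notation above, with $\cM$ represented normally on $\cH$. Put $\cM_1=\cM\cap\cN$, so that $\cM_1\rtimes\Gamma\subseteq\cN$, and fix $b\in\cN$.

The map $\bE$ has the form $W^*(\,\cdot\otimes1)V$, so it is normal and sends $\cM\rtimes\Gamma$ into $\cM$. Hence $\bE(\lambda_s^*x\lambda_s)=\lambda_s^*\bE(x)\lambda_s=\bE(x)$ for $s\in\Lambda$ and $x\in\cM\rtimes\Gamma$. With the elements $s_j\in\Lambda$ that define $\Phi_i$, put $b_i=\frac1m\sum_j\lambda_{s_j}^*b\lambda_{s_j}\in\cN$. Then
\[
\bE(b_i\lambda_g^*)=\bE\big(b\,\Phi_i(\lambda_g^*)\big),
\]
which equals $\bE(b)$ for $g=e$ and tends to $0$ in norm otherwise. By \eqref{diag}, the bounded net $(b_i)$ converges to $\bE(b)$ entrywise, hence in the weak operator topology. Thus $\bE(\cN)\subseteq\cM_1$, and all diagonals of $b$ lie in $\cM_1\rtimes\Gamma$.

Let $y\in\bB(\cK)$ commute with $\cM_1\rtimes\Gamma$. The $(s,t)$ entry of the identity $(\delta_g\cdot b)y=y(\delta_g\cdot b)$ reads
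\[
b_{s,g^{-1}s}\,y_{g^{-1}s,t}=y_{s,gt}\,b_{gt,t}.
\]
Sum over $g\in\Gamma$. Both sums converge unconditionally in the strong operator topology, and we obtain $(by)_{s,t}=(yb)_{s,t}$. So $b\in(\cM_1\rtimes\Gamma)''=\cM_1\rtimes\Gamma$.
\end{proof}

\section{Examples}

In \cite{Amr}, the plumpness needed for Theorem \ref{hyp} is obtained through the Furstenberg boundary and the amenability of the action on the Gromov boundary. Here we check it by ping-pong.

\subsection{Plump Subgroups}
Let $\Gamma$ act on a compact Hausdorff space $X$. The action is \emph{topologically free} if only the identity fixes a non-empty open set pointwise. Call $s\in\Gamma$ \emph{loxodromic} if it has distinct fixed points $s^+,s^-$ with the following property: for each compact $C\subseteq X\setminus\{s^-\}$ and each neighbourhood $U$ of $s^+$, we have $s^nC\subseteq U$ for all large $n$.

\begin{prop}\label{plump}
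Suppose that $X$ is infinite and that $\Gamma\curvearrowright X$ is minimal and topologically free. Then a normal subgroup $\Lambda$ containing a loxodromic element is plump.
\end{prop}

\begin{proof}
Let $F\subseteq\Gamma\setminus\{e\}$ be finite. The fixed-point sets of its elements are closed and nowhere dense, so some point is moved by all of them. A small open neighbourhood $U$ of that point satisfies $tU\cap U=\emptyset$ for $t\in F$. Put $C=X\setminus U$.

By minimality and normality, $\Lambda$ contains a loxodromic $s$ with $s^+\in U$. The orbit of $s^-$ is infinite, so there is $g\in\Gamma$ with $g^{-1}s^-\notin\{s^+,s^-\}$. For large $n$, the element $h=s^ng$ sends both $s^+$ and $s^-$ into $U$. Thus $r=hsh^{-1}\in\Lambda$ is loxodromic with $r^\pm\in U$. After replacing $r$ by a power, $r^jC\subseteq U$ for all $j\ge1$, and so the sets $r^jC$ are pairwise disjoint.

Fix $x_0\in X$, and let $p_j$ project $\ell^2(\Gamma)$ onto $\ell^2(\{\gamma:\gamma x_0\in r^jC\})$. These projections are pairwise orthogonal. For $t\in F$ put $u_j=\lambda_{r^jtr^{-j}}$. Since $tU\cap U=\emptyset$, we have $(1-p_j)u_j(1-p_j)=0$, that is, $u_j=p_ju_j+(1-p_j)u_jp_j$. For unit vectors $\xi,\eta$, the Cauchy--Schwarz inequality gives
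\[
\Big|\frac1m\sum_{j=1}^m\langle u_j\xi,\eta\rangle\Big|\le\frac1m\sum_{j=1}^m\big(\|p_j\eta\|+\|p_j\xi\|\big)\le\frac2{\sqrt m}.
\]
So we may take $s_j=r^j$, with $m$ large.
\end{proof}

\subsection{Hyperbolic Groups}
We use the following standard facts about a non-elementary hyperbolic group $\Gamma$; see \cite[Chapter 8]{GH} and \cite{Bow}. The boundary $\partial\Gamma$ is an infinite compact metrizable space on which $\Gamma$ acts minimally. The pointwise stabilizer of any three distinct boundary points is finite. Every infinite subgroup contains a loxodromic element. Finally, $\Gamma$ is weakly amenable \cite{Oza}, and therefore has the AP \cite{HK}.

\begin{proof}[Proof of Theorem \ref{hyp}]
The kernel $\Lambda$ of $\Gamma\curvearrowright\cA$ is normal and non-trivial, hence non-amenable. So $\Gamma$ is non-elementary and $\Lambda$ contains a loxodromic element. By Proposition \ref{plump} and Theorem \ref{main}, it remains to check that $\Gamma\curvearrowright\partial\Gamma$ is topologically free. This action is faithful, because its kernel is a finite normal subgroup.

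Suppose that $t$ fixes a non-empty open set $U$ pointwise, and choose a loxodromic $s$ with $s^+\in U$. Each point other than $s^-$ is fixed by $t_n=s^{-n}ts^n$ for all large $n$. Applying this to three points shows that $(t_n)$ takes only finitely many values. A value taken infinitely often fixes $\partial\Gamma\setminus\{s^-\}$ pointwise, hence all of $\partial\Gamma$, and so equals $e$. Thus $t=e$.
\end{proof}

\end{document}
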